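# Anderson acceleration converges locally without safeguards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local convergence theorems for windowed Anderson acceleration AA($m$) with $m\ge2$ either assume that the least-squares problems behave well along the run, or modify the method to force this. We prove local convergence of the unmodified method. For a smooth contraction whose Jacobian at the fixed point has more than $m$ distinct nonzero eigenvalues, AA($m$) converges with uniformly bounded weights from all but a fraction $O(\varepsilon^\gamma)$ of the starting points within distance $\varepsilon$. Counterexamples show that neither the exceptional set nor a spectral hypothesis can be removed. We also bound the convergence factor using the $m+1$ largest singular values of the Jacobian. This bound covers maps for which fixed-point iteration diverges.

## 1. Introduction

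Let $g$ be a map on $\mathbb R^d$, defined near a fixed point, which we translate to $0$. Fix $m\ge1$ and put $I_k=\{\max(0,k-m),\dots,k\}$. From a starting point $x_0$, Anderson's method [1] computes

$$r_k=g(x_k)-x_k,\qquad y_k=\sum_{i\in I_k}\alpha_{k,i}r_i,\qquad x_{k+1}=\sum_{i\in I_k}\alpha_{k,i}\,g(x_i).$$

The weights minimize the Euclidean norm $|y_k|$ subject to $\sum_i\alpha_{k,i}=1$. The method stops if $r_k=0$. A constant mixing parameter $\beta$ is covered by replacing $g$ with $(1-\beta)\,\mathrm{id}+\beta g$.

The basic question is whether this method converges when $g$ is a smooth contraction and $x_0$ is close to the fixed point.

### 1.1 Previous results

**Conditional theorems.** Toth and Kelley [11] proved local r-linear convergence *assuming* that $\sum_i|\alpha_{k,i}|$ stays bounded along the run. They removed the assumption only for $m=1$. Evans, Pollock, Rebholz and Xiao [5] and Pollock and Rebholz [9] obtained sharper one-step estimates. These too require assumptions along the run, on the weights or on the independence of the residual differences. De Sterck and He [4] emphasize that boundedness of the weights is a strong and unproven assumption.

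**Modified methods.** Chupin, Dupuy, Legendre and Séré [3] control the weights by restarting or adapting the depth. Wei, Bao, Liu and Yang [12] compare a restarted method with its linearization, assuming that $I-g'(0)$ is positive definite. They leave the windowed method open.

**Rates.** For affine contractions, Garner, Lerman and Zhang [6] proved acceleration in the symmetric case. Lerman and Zhang [7] characterized when AA($m$) beats the contraction constant, and bounded its convergence factor by the numerical radius. The nonlinear theorems of both papers concern a variant with capped weights.

**Negative results.** Quartz, Liu and De Sterck [10] found the sharp threshold for global convergence of AA(1) and showed that global convergence fails for every $m\ge2$. They also describe a scalar example from [7] in which some choices among nonunique weights give divergence from points arbitrarily close to the fixed point.

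To our knowledge, for $m\ge2$ there has been no general local convergence theorem for the unmodified method with hypotheses on $g$ and $x_0$ alone.

### 1.2 New results

We assume throughout that

$$g(x)=Mx+N(x),\qquad |N(x)|\le K|x|^2\quad\text{for }|x|\le R. \tag{1}$$

This holds, with $M=g'(0)$, if $g'$ is Lipschitz near $0$. We use the following notation:

- $q=\|M\|$, and $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $M$.
- $w=\max\{|z^*Mz|:z\in\mathbb C^d,\ |z|=1\}\le q$ is the numerical radius.
- $\mu=\min\{\langle v,(I-M)v\rangle:v\in\mathbb R^d,\ |v|=1\}\ge1-w$.
- $B_\varepsilon$ is the closed ball of radius $\varepsilon$ about $0$.

**Theorem 1.** *Suppose that the minimal polynomial of $M$ has more than $m$ nonzero roots, counted with multiplicity. Suppose also that $q<1$ or, more generally, that $\mu>0$ and*

$$\rho_*:=\min\Big\{w,\ \big(\sigma_1\cdots\sigma_{m+1}/\mu^m\big)^{1/(m+1)}\Big\}<1. \tag{2}$$

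*Then there are $\varepsilon_0,\gamma,C>0$, $t\in(0,1)$ and a set $\mathcal E$ with*

$$\operatorname{vol}(\mathcal E\cap B_\varepsilon)\le C\varepsilon^\gamma\operatorname{vol}(B_\varepsilon)\qquad(0<\varepsilon\le\varepsilon_0),$$

*such that the following hold for every $x_0\in B_{\varepsilon_0}\setminus\mathcal E$.*

*(i) The weights are unique at every step, and $\sum_i|\alpha_{k,i}|\le\Lambda$, where $\Lambda$ depends only on $m,\mu,q$.*

*(ii) For all $k$, we have $|x_k|\le Ct^k|x_0|$ and*

$$|r_{k+1}-My_k|\le|y_k|^{3/2}. \tag{3}$$

*The convergence factor $\rho=\limsup_k|x_k|^{1/k}$ is at most $\rho_*$.*

*(iii) If $q<1$, then $\limsup_k|r_{k+1}|/|r_k|\le q$, and for all positive integers $J,L$ with $JL\le m$,*

$$\rho\le\frac{(\sigma_1\cdots\sigma_{J+1})^{1/(J+1)}}{1-q^L}. \tag{4}$$

*(iv) Suppose $q<1$ and there is a real polynomial $\pi(z)=\sum_{j\in I_l}a_jz^j$, for some $l\ge1$, with $\pi(1)=1$ and $\|\pi(M)\|<q^l$. Then $\rho<q$. In particular, $\rho$ is smaller than the spectral radius of $M$ whenever $M$ is a symmetric contraction and $m\ge2$.*

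The spectral hypothesis holds for generic $M$ when $d>m$. The set $\mathcal E$ is a cusp around a proper algebraic cone. If $M$ is invertible, this cone consists of the $v$ for which $v,Mv,\dots,M^mv$ are linearly dependent.

The bound $w$ and the polynomial condition in (iv) come from the affine theory of [7]. Here they are proved for the unmodified nonlinear method. The singular-value bounds in (2) and (4) appear to be new even for affine maps. They are windowed analogues of Moret's bound for full GMRES [8].

For example, let $M$ be symmetric with at least three distinct eigenvalues: a simple eigenvalue $-10$, and the rest in $[-0.1,0)$. The fixed point is unstable for fixed-point iteration, but Theorem 1 gives $\rho<0.47$ for AA(2).

The core of the proof is a dichotomy that needs neither contractivity nor the spectral hypothesis.

**Theorem 2.** *Suppose $\mu>0$. There are an integer $H\ge m$ and numbers $\theta,\varepsilon_0,\varepsilon_1\in(0,1)$ with the following property. Call $x_0\in B_{\varepsilon_0}\setminus\{0\}$ exceptional if*

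$$|y_k|<|x_0|^{1+\theta}\quad\text{for some }k\le H.$$

*If $x_0$ is not exceptional and $|y_0|,\dots,|y_k|\le\varepsilon_1$, then the weights at step $k$ are unique, $\sum_i|\alpha_{k,i}|\le\Lambda$, $y_k\ne0$, $|x_{k+1}|\le R$, and (3) holds.*

So near the fixed point, the weights can blow up only in a run whose mixed residual drops superlinearly within its first $H$ steps. Such runs can indeed fail.

**Theorem 3.** *Let $m\ge2$.*

*(a) For each $d>m$ there is a $C^\infty$ map on $\mathbb R^d$, contractive near $0$ and satisfying the hypotheses of Theorem 1, with the following property. Every neighbourhood of $0$ contains a nonempty open set of starting points from which AA($m$), with unique weights, reaches a different fixed point in three steps.*

*(b) In every even dimension there are a $C^3$ map with $M=aI$, $-1<a<0$, a nonempty open cone, and $c>0$ with the following property. For every sufficiently small $x_0$ in the cone, either the weights at step $2$ are not unique or $|x_3|\ge c|x_0|^{-2}$.*

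By (a), Theorem 1 cannot hold for every, or even almost every, nearby starting point. By (b), its spectral hypothesis cannot be dropped or replaced by $d>m$.

All results concern exact arithmetic. We do not optimize $\varepsilon_0$ or $\gamma$, and the values the proof gives are very small.

**Idea of the proof.** The nonlinear error at a step is quadratic in the *oldest* stored residual, but it must be small compared with the *newest* mixed residual $y_k$. While it is, a triangular structure bounds the weights. The difficulty is to exclude a sudden drop of $|y_k|$ at any later time. We do this by computing one volume in two ways, which produces an almost monotone quantity.

## 2. Three geometric lemmas

In Sections 2–5 we assume $\mu>0$ and put $A=I-M$. The letters $c,C$ denote positive constants that depend only on $m,M,K,R$ and may change from line to line. Since $|Ax|\ge\mu|x|$, we may decrease $R$ so that

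$$c|x|\le|g(x)-x|\le C|x|\qquad(x\in B_R).$$

Put

$$s_k=|y_k|,\qquad e_k=r_{k+1}-My_k,$$

with the convention $s_j=s_0$ for $j<0$. Note that $y_0=r_0$. Since $y_k$ is the point of least norm in the affine hull of the stored residuals,

$$\langle y_k,r_i\rangle=s_k^2\quad(i\in I_k),\qquad s_k\le|r_k|. \tag{5}$$

Since $x_{k+1}-\sum_i\alpha_{k,i}x_i=y_k$, we also have

$$e_k=N(x_{k+1})-\sum_{i\in I_k}\alpha_{k,i}N(x_i). \tag{6}$$

Call step $i$ **regular** if $y_i\ne0$ and $|e_i|\le\mu s_i/2$. With $Q=1+q+\mu$, a regular step satisfies

$$s_{i+1}\le|r_{i+1}|\le Qs_i,\qquad \langle y_i,y_i-r_{i+1}\rangle\ge\tfrac{\mu}{2}s_i^2. \tag{7}$$

For a linear map, every step with $y_i\ne0$ is regular.

**Lemma 1 (bounded weights).** *If steps $0,\dots,k-1$ are regular, then the residuals $r_i$, $i\in I_k$, are affinely independent, and $\sum_i|\alpha_{k,i}|\le\Lambda(m,\mu,q)$. If moreover $k\ge1$ and $s_k\le s_{k-1}/2$, then $\alpha_{k,k}\ge1/(2+2Q)$.*

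*Proof.* The case $k=0$ is trivial. For $i,j\in I_k$ with $i<k$, let

$$b_{ij}=1-\langle y_i,r_j\rangle/s_i^2 .$$

If $j\le i$, then $j\in I_i$, so $b_{ij}=0$ by (5). By (7), $b_{i,i+1}\ge\mu/2$ and $|b_{ij}|\le1+Q^m$. Delete the zero column $j=\min I_k$. What remains is an upper triangular matrix of order at most $m$, whose inverse is bounded in terms of $m,\mu,q$.

For any coefficients $a_j$,

$$\sum_jb_{ij}a_j=\sum_ja_j-\Big\langle y_i,\sum_ja_jr_j\Big\rangle\Big/s_i^2. \tag{8}$$

If $\sum a_j=0$ and $\sum a_jr_j=0$, then (8) shows that all coefficients but the oldest vanish. Hence all vanish. This proves affine independence, and so uniqueness of the weights.

For $a_j=\alpha_{k,j}$, the right side of (8) is $1-\langle y_i,y_k\rangle/s_i^2$, of modulus at most $1+Q^m$. This bounds all weights but the oldest, and the constraint $\sum_j\alpha_{k,j}=1$ bounds the oldest.

Finally, row $i=k-1$ of (8) gives $b_{k-1,k}\,\alpha_{k,k}\ge1-s_k/s_{k-1}$, and $0<b_{k-1,k}\le1+Q$. ∎

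When $y_i\ne0$, put $u_i=y_i/s_i$. Let $V(a,b)\le1$ be the $(b-a+1)$-dimensional volume of the parallelepiped spanned by $u_a,\dots,u_b$. Define

$$Z_k=V(k-m+1,k),\qquad \delta_k=\operatorname{dist}\big(u_k,\operatorname{span}(u_{k-m},\dots,u_{k-1})\big).$$

**Lemma 2 (volumes).** *If $k\ge m$ and steps $0,\dots,k$ are regular, then $y_{k-m},\dots,y_k$ are linearly independent, and*

$$Z_k\ge c\,\frac{s_{k-1}}{s_{k-m}},\qquad \delta_k\ge c\,\frac{s_{k-1}}{s_{k-m-1}}, \tag{9}$$

$$\delta_kZ_{k-1}\ge c\,\frac{s_{k-m}}{s_{k-m-1}}\,Z_k. \tag{10}$$

*Proof.* Let $k-m\le i<k$ and $v=r_i-r_{i+1}$. For $i<j\le k$, both $i$ and $i+1$ lie in $I_j$, so $\langle u_j,v\rangle=0$ by (5). By (5) and (7),

$$\langle u_i,v\rangle\ge\mu s_i/2,\qquad |v|\le2Q^2s_{i-1}.$$

Therefore

$$d_i:=\operatorname{dist}\big(u_i,\operatorname{span}(u_{i+1},\dots,u_k)\big)\ge c\,s_i/s_{i-1}.$$

For $k-m\le a\le k$ it follows that

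$$V(a,k)=\prod_{i=a}^{k-1}d_i\ge c\,s_{k-1}/s_{a-1}>0.$$

This gives linear independence and the bound on $Z_k$. Now compute $V(k-m,k)$ by splitting off either the newest or the oldest vector:

$$\delta_kZ_{k-1}=V(k-m,k)=d_{k-m}Z_k.$$

This gives (10). Since $Z_{k-1}\le1$, it also gives the bound on $\delta_k$. ∎

Let $\nu\ge0$ be the least integer with $\operatorname{range}M^\nu=\operatorname{range}M^{\nu+1}$, and call this subspace $E$. Then $\mathbb R^d=E\oplus\ker M^\nu$, and $M$ is invertible on $E$. Let $\Pi$ be the projection onto $\ker M^\nu$ along $E$. It commutes with $M$, and

$$M^\nu\Pi=0,\qquad |Mz|\ge c|z|-C|\Pi z|\quad(z\in\mathbb R^d). \tag{11}$$

Put $h=(\nu+1)(m+1)$. For invertible $M$ we have $\nu=0$ and $\Pi=0$.

**Lemma 3 (the next mixed residual).** *If $k\ge h$ and steps $0,\dots,k$ are regular, then*

$$s_{k+1}\ge c\,\delta_ks_k-C\bar e,\qquad\text{where } \bar e=\max_{k-h\le i\le k}|e_i|.$$

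*Proof.* For $m+1\le j\le k+1$ we have $0\notin I_j$, so

$$y_j=Mz_j+\sum_{i\in I_j}\alpha_{j,i}e_{i-1},\qquad z_j:=\sum_{i\in I_j}\alpha_{j,i}y_{i-1}. \tag{12}$$

We claim that, for $l=0,\dots,\nu$,

$$|M^{\nu-l}\Pi y_j|\le C\bar e\qquad\text{whenever } k-h+l(m+1)\le j\le k.$$

For $l=0$ this follows from (11). For $l\ge1$, apply $M^{\nu-l}\Pi$ to (12) and use the case $l-1$ and Lemma 1. The case $l=\nu$ covers $y_{k-m},\dots,y_k$, so $|\Pi z_{k+1}|\le C\bar e$. By (11) and (12),

$$s_{k+1}\ge c|z_{k+1}|-C\bar e .$$

If $s_{k+1}>s_k/2$, the lemma holds because $\delta_k\le1$. Otherwise Lemma 1 gives $\alpha_{k+1,k+1}\ge c$. This is the coefficient of $y_k$ in $z_{k+1}$, and the other terms lie in $\operatorname{span}(u_{k-m},\dots,u_{k-1})$. Hence $|z_{k+1}|\ge c\,\delta_ks_k$. ∎

## 3. Proof of Theorem 2

Choose an integer $n\ge2$ with $(1+2/n)^{h+m+1}\le9/8$, and put

$$\theta=1/n,\qquad H=h+n(m+1).$$

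We take $\varepsilon_1$ small, and then $\varepsilon_0$ small. The constants $c,C$ depend on neither. Consider the statement

$$\mathrm S(k):\qquad x_j\in B_R,\quad 0<s_j\le\varepsilon_1,\quad s_j\ge s_{j-1}^{1+2\theta}\qquad\text{for }0\le j\le k.$$

By the choice of $n$, $\mathrm S(k)$ implies

$$s_j\le s_k^{8/9}\qquad(k-h-m-1\le j\le k). \tag{13}$$

**Step 1.** *$\mathrm S(k)$ implies that $x_{k+1}\in B_R$, that steps $0,\dots,k$ are regular, and that*

$$|e_j|\le Cs_{j-m-1}^2\le s_j^{3/2}\qquad(0\le j\le k). \tag{14}$$

By induction we may assume this for the steps before $k$. Lemma 1 then bounds the weights at step $k$. For $i\in I_k$, (7) gives

$$|x_i|\le C|r_i|\le Cs_{k-m-1}.$$

Hence $|x_{k+1}|\le Cs_{k-m-1}\le R$ for small $\varepsilon_1$. By (1), (6) and (13),

$$|e_k|\le Cs_{k-m-1}^2\le Cs_k^{16/9}.$$

For small $\varepsilon_1$, this is at most $s_k^{3/2}\le\mu s_k/2$. The constants here come only from Lemma 1, (1) and (7), so they do not grow with $k$.

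**Step 2.** *If $\mathrm S(k)$ holds and $k\ge h$, then*

$$\Psi_k\ge c\,\Psi_{k-1},\qquad\text{where }\ \Psi_j:=\frac{s_{j+1}}{s_{j-m}Z_j}. \tag{15}$$

By (13) and (14), the error term in Lemma 3 satisfies $\bar e\le Cs_k^{16/9}$. By (9), (7) and (13), the main term satisfies

$$\delta_ks_k\ge c\,s_k^2/s_{k-m-1}\ge c\,s_k^{10/9}.$$

So for small $\varepsilon_1$ the error term can be absorbed, and $s_{k+1}\ge c\,\delta_ks_k$. Multiplying by $Z_{k-1}$ and using (10) gives

$$s_{k+1}Z_{k-1}\ge c\,s_k\,\frac{s_{k-m}}{s_{k-m-1}}\,Z_k,$$

which is (15).

**Step 3.** *If $\mathrm S(k)$ holds and $k\ge H$, then $s_{k+1}\ge s_k^{1+2\theta}$.*

By (9) and (7),

$$\Psi_k\le C\,s_{k+1}/s_{k-1}\le C\,s_{k+1}/s_k.$$

Since $Z_j\le1$, we also have $\Psi_j\ge s_{j+1}/s_{j-m}$. For $l=0,\dots,n-1$, take $j=k-l(m+1)-1\ge h$. Applying (15) at the indices $j+1,\dots,k$, of which there are at most $n(m+1)$, gives

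$$\frac{s_{k+1}}{s_k}\ge c\,\Psi_k\ge c\,\Psi_j\ge c\,\frac{s_{k-l(m+1)}}{s_{k-(l+1)(m+1)}}.$$

The product of these $n$ inequalities telescopes:

$$\Big(\frac{s_{k+1}}{s_k}\Big)^n\ge c\,\frac{s_k}{s_{k-n(m+1)}}\ge c\,s_k.$$

Thus $s_{k+1}\ge c\,s_k^{1+\theta}\ge s_k^{1+2\theta}$ for small $\varepsilon_1$.

**Step 4.** Fix $\varepsilon_1$. Since $c|x_0|\le s_0\le C|x_0|$, we can choose $\varepsilon_0\le R$ so that $0<|x_0|\le\varepsilon_0$ implies

$$Q^Hs_0\le\varepsilon_1,\qquad (Q^Hs_0)^{1+2\theta}\le|x_0|^{1+\theta}\le s_0.$$

Then $\mathrm S(0)$ holds. If $k<H$ and $\mathrm S(k)$ holds, Step 1 and (7) give $s_k,s_{k+1}\le Q^Hs_0$. Hence, for $k<H$,

$$\mathrm S(k)\ \text{ and }\ s_{k+1}\ge|x_0|^{1+\theta}\quad\Longrightarrow\quad\mathrm S(k+1). \tag{16}$$

If $x_0$ is not exceptional, we obtain $\mathrm S(H)$. For $k\ge H$, Steps 1 and 3 show that $\mathrm S(k)$ and $s_{k+1}\le\varepsilon_1$ together imply $\mathrm S(k+1)$. So $\mathrm S(k)$ holds as long as $s_0,\dots,s_k\le\varepsilon_1$. Step 1 and Lemma 1 now give all the conclusions. ∎

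## 4. The exceptional set

**Lemma 4.** *Suppose $\mu>0$ and the minimal polynomial of $M$ has more than $m$ nonzero roots. There is a nonnegative homogeneous polynomial $p\not\equiv0$, depending only on $M$ and $m$, such that every exceptional point satisfies*

$$p(x_0/|x_0|)\le C|x_0|^{2\theta}. \tag{17}$$

*If $M$ is invertible, then $p(v)=0$ exactly when $v,Mv,\dots,M^mv$ are linearly dependent.*

*Proof.* **Construction of $p$.** Treat $\xi=(x,e_{-1},e_0,\dots,e_{H-1})$ as a list of free vectors. Consider the recursion

$$r_0=-Ax+e_{-1},\qquad r_{k+1}=My_k+e_k,$$

where $y_k$ is the point of least norm in the affine hull of $\{r_i:i\in I_k\}$. Scaling $\xi$ scales every $y_k$. A run of AA($m$) on $g$ has this form with $x=x_0$ and $e_{-1}=N(x_0)$. Setting all $e_i=0$ gives the *linear run* from $x$.

We construct homogeneous polynomials $Y_k(\xi)\in\mathbb R^d$ and $D_k(\xi)\in\mathbb R$, with $\deg Y_k=\deg D_k+1$, such that

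$$D_k(\xi)\ne0\quad\text{and}\quad y_k=Y_k(\xi)/D_k(\xi) \tag{18}$$

whenever the residuals in each of the windows $I_0,\dots,I_k$ are affinely independent.

Take $Y_0=r_0$ and $D_0=1$. Given the earlier polynomials, let $D=D_0\cdots D_{k-1}$. The vectors $F_i=Dr_i$, $i\le k$, are given by homogeneous polynomials of degree $\deg D+1$. Let $W$ have columns $F_i-F_k$ for $i\in I_k\setminus\{k\}$, and let $G=W^TW$. By the normal equations, (18) holds with

$$Y_k=(\det G)F_k-W\operatorname{adj}(G)W^TF_k,\qquad D_k=D\det G.$$

Define

$$p(x)=\prod_{k=0}^H|Y_k(x,0)|^2.$$

By Lemma 1, (18) applies to the linear run up to and including the first $k$ with $y_k=0$. Hence $p(x)\ne0$ exactly when the linear run from $x$ has $y_0,\dots,y_H\ne0$.

**The polynomial is nonzero.** The restriction of $M$ to $E$ has a minimal polynomial of degree greater than $m$. So there is $r_0\in E$ with $r_0,Mr_0,\dots,M^mr_0$ linearly independent. Consider the linear run from $x=-A^{-1}r_0$.

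By induction, $y_k=P_k(M)r_0\in E$ for a polynomial $P_k$ of degree at most $k$ with $P_k(1)=1$. Thus $y_0,\dots,y_m\ne0$. Suppose $k\ge m$ and $y_0,\dots,y_k\ne0$. By Lemma 2, the vector $z_{k+1}\in E$ in (12) is a nontrivial combination of linearly independent vectors. Hence $y_{k+1}=Mz_{k+1}\ne0$. The run therefore never terminates, and $p(x)\ne0$.

**The zero set for invertible $M$.** Here $E=\mathbb R^d$, and $A$ is invertible and commutes with $M$. The preceding argument gives $p(v)\ne0$ when $v,\dots,M^mv$ are independent. If they are dependent, all residuals of the linear run lie in a subspace of dimension at most $m$. Then either some $y_k$ with $k<m$ vanishes, or $r_0,\dots,r_m$ are affinely independent. In the second case their affine hull is the whole subspace, so $y_m=0$. In both cases $p(v)=0$.

**Exceptional points.** Let $x_0$ be exceptional, and let $k\le H$ be the first index with $s_k<|x_0|^{1+\theta}$. Then $k\ge1$, and $\mathrm S(k-1)$ holds by (16). By Step 1 and Lemma 1, the residuals in each window up to $I_k$ are affinely independent, and $|e_i|\le C|x_0|^2$ for $-1\le i<k$. Put $v=x_0/|x_0|$ and

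$$\xi=|x_0|^{-1}(x_0,e_{-1},\dots,e_{k-1},0,\dots,0)=(v,0)+O(|x_0|).$$

By (18),

$$|Y_k(\xi)|=|D_k(\xi)|\,s_k/|x_0|\le C|x_0|^\theta.$$

Polynomials are Lipschitz on bounded sets, so $|Y_k(v,0)|\le C|x_0|^\theta$. The other factors of $p(v)$ are bounded, and (17) follows. ∎

Let $\mathcal E$ consist of $0$ and all points satisfying (17). We use the Brudnyi–Ganzburg inequality [2]: for a real polynomial $p$, a convex body $B\subset\mathbb R^d$, and $S\subset B$ of positive measure,

$$\sup_B|p|\le\Big(\frac{4d\operatorname{vol}B}{\operatorname{vol}S}\Big)^{\deg p}\sup_S|p|.$$

Take $B=B_1$ and $S=\varepsilon^{-1}(\mathcal E\cap B_\varepsilon)$. By homogeneity and (17), $p\le C\varepsilon^{2\theta}$ on $S$. This proves the volume bound of Theorem 1 with $\gamma=2\theta/\deg p$.

## 5. Rates, and proof of Theorem 1

**Lemma 5.** *Let $\bar\rho$ be either term of the minimum in (2) or, if $q<1$, the right side of (4). For each $t>\bar\rho$ there are $\eta\in(0,\mu/2]$ and $C_t\ge1$ with the following property. If $0\le j\le k$, and $y_i\ne0$ and $|e_i|\le\eta s_i$ for $j\le i<k$, then*

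$$s_k\le C_t\,t^{k-j}s_j.$$

*Proof.* **Numerical radius.** For real vectors $v_j,\dots,v_k$, put $v(\phi)=\sum_lv_le^{\mathrm il\phi}$. Averaging $e^{\mathrm i\phi}v(\phi)^*Mv(\phi)$ over $\phi\in[0,2\pi]$ gives

$$\sum_{l=j+1}^k\langle v_l,Mv_{l-1}\rangle\le w\sum_{l=j}^k|v_l|^2.$$

Take $v_l=t^{j-l}y_l$. By (5), $\langle y_l,My_{l-1}\rangle=s_l^2-\langle y_l,e_{l-1}\rangle$, so

$$\langle v_l,Mv_{l-1}\rangle\ge t|v_l|^2-\eta|v_l||v_{l-1}|.$$

Hence $(t-w-\eta)\sum_{l=j+1}^k|v_l|^2\le(w+\eta)s_j^2$. Any $\eta<t-w$ gives the claim.

**Singular values.** For the second term of (2), take $J=m$ and $L=1$. For (4), take the given $J$ and $L$. We may assume $y_k\ne0$. By (7), we may also assume $k-j>JL$.

For $j<i\le k-JL$, set $i_a=i+aL$ and

$$T_{ab}=\langle y_{i_a},r_{i_b}\rangle/s_{i_a}^2\qquad(0\le a,b\le J).$$

Since $JL\le m$, (5) gives $T_{ab}=1$ for $b\le a$. Subtract from each row but the last the row below it, and expand along the first column. This gives

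$$\det T=\prod_{a=0}^{J-1}(1-T_{a,a+1}).$$

If $L=1$, each factor is at least $\mu-\eta$. For any $L$, each factor is at least $1-(q+\eta)^L$, because $|r_{i_a+L}|\le(q+\eta)^Ls_{i_a}$.

On the other hand,

$$T_{ab}\,\frac{s_{i_a}}{s_{i_b-1}}=\frac{\langle u_{i_a},r_{i_b}\rangle}{s_{i_b-1}}=\langle u_{i_a},Mu_{i_b-1}\rangle+O(\eta).$$

The $(J+1)$-th exterior power of $M$ has norm $\sigma_1\cdots\sigma_{J+1}$, and a wedge product of unit vectors has norm at most $1$. Taking determinants therefore gives

$$\det T\cdot\prod_{a=0}^J\frac{s_{i_a}}{s_{i_a-1}}\le\sigma_1\cdots\sigma_{J+1}+C\eta.$$

For small $\eta$, the lower bounds on $\det T$ now yield $\prod_as_{i_a}/s_{i_a-1}\le t^{J+1}$. Multiply over $i=j+1,\dots,k-JL$:

$$\prod_{a=0}^J\frac{s_{k-JL+aL}}{s_{j+aL}}\le t^{(J+1)(k-j-JL)}.$$

By (7), each factor on the left is at least $Q^{-2m}s_k/s_j$. The claim follows. ∎

*Proof of Theorem 1.* Fix $t\in(\rho_*,1)$, and take $\eta$ and $C_t$ from Lemma 5. Decrease $\varepsilon_0$ so that $C_ts_0\le\min(\varepsilon_1,\eta^2)$ for $x_0\in B_{\varepsilon_0}$. Let $x_0\in B_{\varepsilon_0}\setminus\mathcal E$. By Lemma 4, $x_0$ is not exceptional.

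Suppose $s_i\le C_tt^is_0$ for $0\le i<k$. Theorem 2 gives $y_i\ne0$ and $|e_i|\le s_i^{3/2}\le\eta s_i$ for these $i$. Lemma 5 then gives $s_k\le C_tt^ks_0$. By induction, this bound and the conclusions of Theorem 2 hold for all $k$. Since $|x_{k+1}|\le C|r_{k+1}|\le Cs_k$, we obtain (i) and the two estimates in (ii).

Now $|e_k|/s_k\to0$. So for every $\bar\rho$ in Lemma 5 and every $t'>\bar\rho$, the lemma applies with $t'$ from some index $j$ on. This gives $\rho\le\rho_*$ and (4). Also $|r_{k+1}|\le(q+s_k^{1/2})|r_k|$, which completes (iii).

For (iv) we use an idea of [6, 7]: a run that barely improves on $q$ must nearly follow fixed-point iteration. The spectral hypothesis gives $q>0$. It suffices to show that

$$\limsup_k|r_{k+l+1}|/|r_k|<q^{l+1}.$$

Otherwise, by (iii), this ratio tends to $q^{l+1}$ along a subsequence. The ratio is the product, over $k\le i\le k+l$, of the factors

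$$s_i/|r_i|\le1\qquad\text{and}\qquad|r_{i+1}|/s_i\le q+o(1).$$

Along the subsequence these factors must tend to $1$ and $q$ respectively. In particular $s_{k+l}/|r_k|\to q^l$.

By (5), $|r_i-y_i|^2=|r_i|^2-s_i^2=o(|r_k|^2)$. Hence $r_{k+j}=M^jr_k+o(|r_k|)$ for $0\le j\le l$. The weights $a_j$ are feasible at step $k+l$, so

$$s_{k+l}\le\Big|\sum_ja_jr_{k+j}\Big|\le\big(\|\pi(M)\|+o(1)\big)|r_k|.$$

This contradicts $\|\pi(M)\|<q^l$.

For symmetric $M$ and $m\ge2$, take $l=2$ and $\pi(z)=(z^2-\tau)/(1-\tau)$ with $\tau>0$ small. In this case $q$ is the spectral radius. ∎

## 6. Proof of Theorem 3

The iterates $x_1,x_2,x_3$ are the same for all $m\ge2$. Below, $\det(f,f',f'')$ denotes the $3\times3$ determinant whose rows are the three given sequences, indexed by $k=0,1,2$.

### Part (a)

Take a smooth function $\varphi$ with $\varphi(\xi)=\xi^2$ near $0$ and $|\varphi'|\le1/4$. Take distinct $\lambda_3,\dots,\lambda_d\in(0,1/4)$, and let

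$$g(\xi_1,\dots,\xi_d)=\big(\tfrac12\xi_1,\ \tfrac14\xi_2+\varphi(\xi_1),\ \lambda_3\xi_3,\dots,\lambda_d\xi_d\big).$$

This map is globally $\tfrac34$-Lipschitz, and $M$ has $d$ distinct nonzero eigenvalues. We work in the invariant plane of the first two coordinates.

For small $\varepsilon>0$ and $k\le2$, write

$$x_k=(\varepsilon X_k,\ \varepsilon^2U_k),\qquad r_k=(-\tfrac12\varepsilon X_k,\ \varepsilon^2W_k),\qquad W_k=X_k^2-\tfrac34U_k.$$

Choose $x_0$ with $X_0=1$ and $W_0=\omega$, where $\omega$ is a parameter near $\omega_*=-13/3$. Then $X_1=1/2$ and $W_1=(\omega-3)/4$.

The weights $(1-\tau,\tau)$ at step $1$ minimize

$$\tfrac14(1-\tau/2)^2+\varepsilon^2\big((1-\tau)W_0+\tau W_1\big)^2.$$

So $\tau$, $X_2$ and $W_2$ extend smoothly in $(\varepsilon,\omega)$ to $\varepsilon=0$, where

$$\tau=2,\qquad X_2=0,\qquad W_2=(1-\omega)/8.$$

Let $D=\det(1,X,W)$ and $D'=\det(X^2,X,W)$. At $\varepsilon=0$,

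$$D=-\frac{3\omega+13}{16},\qquad D'=\frac{1-\omega}{32}.$$

If $\varepsilon>0$ and $D\ne0$, the weights at step $2$ are unique and satisfy $\sum_k\alpha_{2,k}X_k=\sum_k\alpha_{2,k}W_k=0$. Thus $y_2=0$, and Cramer's rule gives

$$x_3=\sum_k\alpha_{2,k}x_k=\Big(0,\ \tfrac43\varepsilon^2\sum_k\alpha_{2,k}X_k^2\Big)=\Big(0,\ \frac{4\varepsilon^2D'}{3D}\Big).$$

Fix any $b\ne0$. At $(\varepsilon,\omega)=(0,\omega_*)$ we have $D=0$, $\partial_\omega D\ne0$ and $D'=1/6$. By the implicit function theorem, for every small $\varepsilon>0$ there is $\omega$ near $\omega_*$ with

$$3bD=4\varepsilon^2D'\ne0.$$

For this starting point, $x_3=(0,b)$. So even for this global contraction, arbitrarily small starting points are thrown arbitrarily far.

Now take $b=1$. Modify $g$ smoothly, away from the origin, so that it is the identity near $(0,1,0,\dots,0)$. The iterate $x_3$ depends continuously on $x_0\in\mathbb R^d$ wherever $r_0,r_1,r_2$ are affinely independent. Hence each starting point just constructed has an open neighbourhood of starting points for which $x_3$ is a nonzero fixed point. ∎

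### Part (b)

Let $a\in(-1,0)$ solve $a^4(2-a)=1$, and identify $\mathbb R^d$ with $\mathbb C^{d/2}$. Choose a real function $\chi$ that is smooth away from $0$, homogeneous of degree zero, odd, and equal to $1$ on an open cone $\Gamma$. Put

$$g(x)=\big(a+\mathrm i\,\chi(x)|x|^3\big)x.$$

This map is $C^3$, and it preserves every complex line through $0$.

Let $x_0$ lie in an open cone whose closure, apart from $0$, is contained in $\Gamma$. Put $\delta=|x_0|^3$, and write

$$x_k=X_kx_0,\qquad r_k=R_kx_0,\qquad N(x_k)=N_kx_0,$$

with complex scalars satisfying $R_k=(a-1)X_k+N_k$. For real $u,v$, write $z\simeq u+\mathrm i\delta v$ if $\operatorname{Re}z=u+O(\delta^2)$ and $\operatorname{Im}z=\delta v+O(\delta^3)$.

We have $X_1=a+\mathrm i\delta$, so $\chi(x_1)=-1$ for small $\delta$. Therefore

$$N_0=\mathrm i\delta,\qquad N_1=-\mathrm i\delta|X_1|^3X_1\simeq\mathrm i\delta a^4,$$

$$R_0=a-1+\mathrm i\delta,\qquad R_1\simeq a(a-1)+\mathrm i\delta(a-1+a^4).$$

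The weights at step $1$ are $(-a,1)/(1-a)+O(\delta^2)$. Hence

$$X_2\simeq\frac{\mathrm i\delta a^4}{1-a},\qquad N_2=O(\delta^5),\qquad R_2\simeq-\mathrm i\delta a^4.$$

By the choice of $a$, we also have

$$\frac{R_1-aR_0}{1-a}\simeq\mathrm i\delta\,\frac{a^4-1}{1-a}=-\mathrm i\delta a^4.$$

So $R_2$ agrees, in the sense of $\simeq$, with an affine combination of $R_0$ and $R_1$. It follows that

$$D:=\det(1,\operatorname{Re}R,\operatorname{Im}R)=O(\delta^3).$$

In contrast,

$$D':=\det(\operatorname{Im}N,\operatorname{Re}R,\operatorname{Im}R)=a^4(1-a)(a-a^4)\,\delta^2+O(\delta^4),$$

and the leading coefficient is nonzero.

If $D=0$, the weights at step $2$ are not unique. Otherwise $y_2=0$, so $(1-a)X_3=\sum_k\alpha_{2,k}N_k$. By Cramer's rule, the imaginary part of this sum is $D'/D$. Thus $|X_3|\ge c/\delta$, which means $|x_3|\ge c|x_0|^{-2}$. ∎
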